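\documentclass[oneside,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\dVol}{\textup{dVol}_{\calP}}
\newcommand{\brk}[1]{\left(#1\right)}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the energy scaling laws for thin sheets\\ with disclinations and dislocations}
\author{Claude}
\date{Autonomous unpublished manuscript}
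\maketitle

\begin{abstract}
We give a short proof of the bounds of Kupferman, Maor and Padilla-Garza on the three-dimensional nonlinear elastic energy of a thin sheet containing one disclination or one edge-dislocation.
Both lower bounds come from a single telescoping sum of rigid motions around the defect, and use geometric rigidity only on a Euclidean ball.
The upper bounds come from the identity map and two explicit three-dimensional maps, a cone and a fold; no plate model is involved.
The fold replaces a construction that had only been sketched, and it gives a better bound: if the Burgers vector $\e$ does not exceed the thickness $h$, then the infimal energy is of order $\e^2\log(2+h/\e)$.
\end{abstract}

\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction and main results}

An elastic body that is cut open and reglued, after one face of the cut has been moved rigidly, is in general left without a stress-free state. This is Volterra's description of a defect \cite{Vol07}.
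A rotation about the edge of the cut produces a \textbf{disclination}, and a translation perpendicular to that edge produces an \textbf{edge-dislocation}.
A thin body can shed much of the resulting stress by buckling, and the question is how much energy remains.

Predictions go back to the physics of membranes \cite{NP87,SN88}.
Rigorous bounds were obtained by Olbermann for a positive disclination \cite{Olb16,Olb17,Olb18}, and in \cite{Kup17,KMP25} for inextensible surfaces with defects.
Kupferman, Maor and Padilla-Garza \cite{KMP26} recently treated both kinds of defect in three-dimensional elasticity, with constants independent of the strength of the defect.
In this paper we reprove their two main theorems by a shorter route.
The only non-elementary result that we quote is the rigidity estimate of Friesecke, James and M\"uller for a ball.

\subsection{The model}

We use the model of \cite{KMP26}, written so that one formula covers both defects.
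Let $(x,y,z)$ and $(r,\vp,z)$ be Cartesian and cylindrical coordinates in $\R^3$, and let $\omega(t)=(\cos t,\sin t,0)$.
The body is
\[
\M=\{\e<r<1,\ 0<z<h\},\qquad 0<h<\tfrac12 .
\]
On its universal cover $\tM$, where $\vp$ ranges over $\R$, consider the \textbf{developing map}
\[
\Phi(r,\vp,z)=r\,\omega(c\vp)+\frac{\e\vp}{2\pi}\,e_1+z\,e_3,
\qquad c=1-\frac{\alpha}{2\pi}.
\]
The \textbf{prestrain} is its differential on the sheet $0<\vp<2\pi$,
\begin{equation}\label{eq:P}
\calP=\omega(c\vp)\otimes dr+\brk{cr\,\omega'(c\vp)+\frac{\e}{2\pi}e_1}\otimes d\vp+e_3\otimes dz .
\end{equation}
With $\dVol=\det\calP\,dx\,dy\,dz$, a configuration $f\in W^{1,2}(\M;\R^3)$ has energy
\[
E(f)=\frac{1}{\operatorname{Vol}_\calP(\M)}\int_\M \dist^2(df\circ\calP^{-1},\SO(3))\,\dVol .
\]
We consider two choices of the parameters. In each there is a rigid motion $H$, the \textbf{holonomy}, such that
\begin{equation}\label{eq:holonomy}
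\Phi(r,\vp+2\pi,z)=H(\Phi(r,\vp,z)).
\end{equation}
A circle of radius $r$ about the axis therefore develops into a curve whose ends are a distance
\[
b(r)=|\Phi(r,2\pi,z)-\Phi(r,0,z)|
\]
apart.

\paragraph{Disclinations.}
Here $\e=0$ and $\alpha\in(-\pi,\pi)$. The holonomy is the rotation by $-\alpha$ about the $z$-axis, and $b(r)=2r|\sin(\alpha/2)|\ge 2|\alpha|r/\pi$. The singular values of $\calP$ are $1,c,1$.

\paragraph{Dislocations.}
Here $\alpha=0$ and $\e\in(0,1/2)$. The holonomy is the translation by $\e e_1$, and $b(r)=\e$. The matrix $\calP-I=\frac{\e}{2\pi}e_1\otimes d\vp$ has rank one and norm $\e/(2\pi r)$.

\medskip
In both cases
\begin{equation}\label{eq:comparable}
\tfrac12|v|\le|\calP v|\le\tfrac32|v|\quad\text{for all } v\in\R^3,
\qquad
\tfrac12\le\det\calP\le\tfrac32,
\end{equation}
so the volume of $\M$ is comparable to $h$.
By \eqref{eq:holonomy}, the pullback $G$ of the Euclidean metric by $\Phi$ descends to a smooth metric on $\M$, with $|v|_G=|\calP v|$.

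\subsection{Main results}

\paragraph{Disclinations.}
The first result is \cite[Theorem~1.1]{KMP26}.

\begin{theorem}[Disclinations]\label{thm:disclination}
There is an absolute constant $C$ such that the energy of a disclination satisfies, for all $h\in(0,1/2)$ and $\alpha\in(-\pi,\pi)$,
\[
\frac1C\,\alpha^2h^2\log\frac1h\le\inf_{W^{1,2}}E\le C\min\left\{\alpha^2,\ |\alpha|h^2\log\frac1h\right\}.
\]
\end{theorem}

\paragraph{Dislocations.}
The second result is \cite[Theorem~1.2]{KMP26}, with a smaller upper bound.

\begin{theorem}[Edge-dislocations]\label{thm:dislocation}
There is an absolute constant $C$ such that the energy of a dislocation satisfies, for all $\e,h\in(0,1/2)$,
\[
\frac1C\min\{\e^2,h^2\}\log\brk{2+\frac h\e}\le\inf_{W^{1,2}}E\le
C\min\left\{\e^2\log\brk{2+\frac h\e},\ h^2\log\frac1\e\right\}.
\]
In particular,
\begin{equation}\label{eq:KMPbound}
\inf_{W^{1,2}}E\le 2C\min\left\{\e^2\log\frac1\e,\ h^2+\e^2,\ h^2\log\frac1\e\right\}.
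\end{equation}
\end{theorem}

Inequality \eqref{eq:KMPbound} is the upper bound stated in \cite{KMP26}. It follows from the line above it because $2+h/\e\le\e^{-2}$ and $\e^2\log(2+h/\e)\le\e^2+\e h$.
The bounds of Theorem~\ref{thm:dislocation} match in the whole range $\e\le h$.
For instance, if $\e=h/\log(1/h)$ and $h\to0$, then the infimum is of order $\e^2\log\log(1/h)$, whereas \eqref{eq:KMPbound} gives $\e^2\log(1/h)$.
We do not address the gaps left in \cite{KMP26} for small $\alpha$ and for $h\ll\e$.

\paragraph{Proof strategy.}
The lower bounds of \cite{KMP26} are obtained by estimating the rigidity constants of slender half-annuli, transferring them to each defect by bi-Lipschitz charts, patching them around a ring, and comparing with the circulation of $\calP$.
We also work ring by ring, but we need no rigidity estimate for a ring.
On each ball of a chain encircling the defect, $f$ is close to a rigid motion. The first and the last of these motions differ exactly by the holonomy, and the triangle inequality finishes the argument.
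Keeping the translations along with the rotations makes the proof the same for both defects.
Comparing rigid approximations on neighboring cells is a standard device \cite{FJM02,MM03}, also used in \cite{KMP26}.
The resulting Lemma~\ref{lem:ring} is a finite-thickness counterpart of the Burgers vector inequalities of \cite{Kup17,KMP25}.

The upper bounds of \cite{KMP26} rest on five constructions and on a comparison between plate energies and $E$. Apart from the identity map, we use two constructions, both evaluated directly in three dimensions:
\begin{itemize}
\item \emph{A cone} gives both $|\alpha|h^2\log(1/h)$ and $h^2\log(1/\e)$.
The underlying surfaces are those of \cite[Sec.~3]{KMP26}. It is customary to smooth such a surface near its apex \cite{KMP26,CD26}. We leave it untouched, and only tilt the transverse fibers towards the vertical.
\item \emph{A fold} gives $\e^2\log(2+h/\e)$, hence both $\e^2\log(1/\e)$ and $h^2+\e^2$.
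The bound $h^2+\e^2$, and the idea of reaching it with one fold of varying width and height, are due to Conti. His argument is unpublished, and we know it only from the outline in \cite[Sec.~3.2.3]{KMP26}; we give explicit formulas and a full proof.
The ansatz is of F\"oppl--von K\'arm\'an type (cf.~\cite{FJM06}), as are the folds used for blistering in \cite{BCDM00,JS01}. The length $h^2/\e$ at which the fold sets in is the buckling radius of \cite{SN88}.
\end{itemize}

\paragraph{Notations.}
The letter $C$ denotes absolute constants, and $X\lesssim Y$ means $X\le CY$.
Norms without a subscript are Euclidean (Frobenius for matrices). A rigid motion is a map $\xi\mapsto R\xi+v$ with $R\in\SO(3)$ and $v\in\R^3$.

\paragraph{Structure of the paper.}
Section~\ref{sec:lower} contains the lower bounds and Section~\ref{sec:upper} the upper bounds. The two are independent.

\section{Lower bounds}\label{sec:lower}

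We use the following case of \cite[Theorem~3.1]{FJM02}: if $B\subset\R^3$ is a ball and $v\in W^{1,2}(B;\R^3)$, then
\[
\int_B|dv-R|^2\le C\int_B\dist^2(dv,\SO(3))\qquad\text{for some }R\in\SO(3).
\]
By scaling, $C$ does not depend on the radius $s$ of $B$. The Poincar\'e inequality then gives a rigid motion $T$ with
\begin{equation}\label{eq:FJM}
\int_B|v-T|^2\lesssim s^2\int_B\dist^2(dv,\SO(3)).
\end{equation}

Consider either defect, fix $f\in W^{1,2}(\M;\R^3)$, and write
\[
\mu(\Omega)=\int_\Omega\dist^2(df\circ\calP^{-1},\SO(3))\,\dVol,
\]
so that $E(f)\gtrsim\mu(\M)/h$.
We also regard $f$ and $\mu$ as periodic objects on $\tM$. By \eqref{eq:holonomy}, the integrand equals $\dist^2(df\circ d\Phi^{-1},\SO(3))$ on every sheet.

\begin{lemma}\label{lem:ring}
Suppose that the closed disc of radius $2s$ about $(r_0,z_0)$ lies in the rectangle $(\e,1)\times(0,h)$, and let $\calT\subset\M$ be the solid torus obtained by revolving it about the $z$-axis. Then
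\[
\mu(\calT)\gtrsim b(r_0)^2\,\frac{s^4}{r_0^3}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: A chain of balls.}
Let $N=\lceil 3\pi r_0/s\rceil$, which is comparable to $r_0/s$ since $2s<r_0$.
For $j=0,\dots,N$, let $B_j\subset\tM$ be the $G$-ball of radius $s$ about $p_j=(r_0,2\pi j/N,z_0)$.

By \eqref{eq:comparable}, a path of $G$-length at most $s$ starting at $p_j$ projects into the closed Euclidean ball of radius $2s$ about the projection of $p_j$. That ball is a compact, simply-connected subset of $\calT$.
Hence $B_j$ projects injectively into $\calT$, and the local isometry $\Phi$ maps $B_j$ diffeomorphically onto a Euclidean ball of radius $s$ (the inverse is given by the exponential map at $p_j$).
The centers are equally spaced on a circle, at a spacing comparable to $s$. So the projected balls have bounded overlap, and
\begin{equation}\label{eq:overlap}
\sum_{j=0}^N\mu(B_j)\lesssim\mu(\calT).
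\end{equation}
The arc from $p_j$ to $p_{j+1}$ has $G$-length at most $3\pi r_0/N\le s$. Thus the $G$-ball $B_j'$ of radius $s/2$ about its midpoint lies in $B_j\cap B_{j+1}$, and $\Phi(B_j')$ is a Euclidean ball of radius $s/2$.

\textbf{Step 2: Telescoping.}
Applying \eqref{eq:FJM} to $f\circ(\Phi|_{B_j})^{-1}$, we find rigid motions $T_j$ such that
\[
\int_{B_j}|f-T_j\circ\Phi|^2\,\dVol\lesssim s^2\mu(B_j).
\]
The ball $B_N$ is $B_0$ shifted by $2\pi$ in $\vp$, and $f$ is periodic. By \eqref{eq:holonomy} we may therefore take $T_N=T_0\circ H^{-1}$.
At the point $\xi=\Phi(p_N)=H(\Phi(p_0))$ this gives
\begin{equation}\label{eq:gap}
|T_0(\xi)-T_N(\xi)|=|T_0(\Phi(p_N))-T_0(\Phi(p_0))|=b(r_0).
\end{equation}

An affine map $S$ satisfies $|S(\xi)|^2\lesssim(r_0/s)^2s^{-3}\int_B|S|^2$ whenever $B$ is a ball of radius $s/2$ centered within $3\pi r_0$ of $\xi$. Indeed, the root mean square of $S$ over $B$ controls both $s|dS|$ and the value of $S$ at the center.
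We apply this to $S=T_j-T_{j+1}$ and $B=\Phi(B_j')$. Both motions approximate $f$ on $B_j'$, so
\[
|T_j(\xi)-T_{j+1}(\xi)|^2\lesssim\frac{r_0^2}{s^3}\brk{\mu(B_j)+\mu(B_{j+1})}.
\]
By \eqref{eq:gap}, the Cauchy--Schwarz inequality and \eqref{eq:overlap},
\[
b(r_0)^2\le N\sum_{j=0}^{N-1}|T_j(\xi)-T_{j+1}(\xi)|^2\lesssim\frac{r_0^3}{s^4}\,\mu(\calT).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:annulus}
If $0<\rho\le1/2$ and $\rho\ge\e$, then
\begin{equation}\label{eq:annulus}
\frac1h\,\mu(\M\cap\{\rho<r<2\rho\})\gtrsim b(\rho)^2\min\left\{1,\frac{h^2}{\rho^2}\right\}.
\end{equation}
\end{corollary}

\begin{proof}
Let $s=\min\{\rho,h\}/5$. The rectangle $(\rho,2\rho)\times(0,h)$ contains at least $\rho h/(100s^2)$ disjoint open squares of side $5s$, and each of them contains a closed disc of radius $2s$.
As $b$ is nondecreasing, Lemma~\ref{lem:ring} gives $\mu(\calT)\gtrsim b(\rho)^2s^4/\rho^3$ for each of the corresponding tori. Summing over the tori gives \eqref{eq:annulus}.
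\end{proof}

It remains to count dyadic annuli.

\subsection{Dislocations}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:dislocation}]
Take $\rho=2^j\e$ for all integers $j\ge0$ such that $\rho\le\max\{\e,h\}$.
The number of these radii is comparable to $\log(2+h/\e)$, and the annuli are disjoint.
Since $b=\e$, the right-hand side of \eqref{eq:annulus} equals $\min\{\e^2,h^2\}$ for each of them.
\end{proof}

\subsection{Disclinations}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:disclination}]
Take $\rho=2^{-j}$ for all integers $j\ge1$ such that $\rho\ge h$.
Since $h<1/2$, this gives at least $\frac12\log_2(1/h)$ disjoint annuli.
As $b(\rho)\gtrsim|\alpha|\rho$, the right-hand side of \eqref{eq:annulus} is $\gtrsim\alpha^2h^2$ for each of them.
\end{proof}

\section{Upper bounds}\label{sec:upper}

Each configuration below is smooth on $\M$, has bounded derivative, and comes with a field of rotations $Q$.
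By \eqref{eq:comparable},
\begin{equation}\label{eq:test}
|df-Q\calP|\lesssim g(x,y)\ \text{ a.e.\ in }\M
\qquad\text{implies}\qquad
E(f)\lesssim\int_{\{\e<r<1\}}g^2\,dx\,dy .
\end{equation}
We start with the construction common to both defects.

\begin{lemma}\label{lem:cone}
Let $\nu:\R\to\mathbb{S}^2$ be a smooth $2\pi$-periodic curve with $|\nu'|=c$. In the case of a dislocation, assume moreover that $\nu$ is $\pi$-periodic.
Set $\n=\nu\times\nu'/c$ and $m=\max(|\n-e_3|+|\n'|)$. Then
\[
\inf E\lesssim m^2h^2\log\frac{1+h}{\e+h}.
\]
\end{lemma}

\begin{proof}
Let $Q(\vp)$ be the rotation taking the frame $(\omega(c\vp),\omega'(c\vp),e_3)$ to the frame $(\nu,\nu'/c,\n)$ at $\vp$, and define
\[
f=r\,\nu(\vp)+\frac{\e}{2\pi}\int_0^\vp Q(t)e_1\,dt+z\,\frac{r\,\n(\vp)+h\,e_3}{r+h}.
\]
This map is $2\pi$-periodic in $\vp$. For a disclination the middle term is absent. For a dislocation, $Q(t)e_1=\cos t\,\nu(t)-\sin t\,\nu'(t)$ changes sign under $t\mapsto t+\pi$, so it has mean zero.

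By \eqref{eq:P}, $Q\calP=\nu\otimes dr+(r\nu'+\frac{\e}{2\pi}Qe_1)\otimes d\vp+\n\otimes dz$. Hence
\[
df-Q\calP=\frac{zh}{(r+h)^2}(\n-e_3)\otimes dr+\frac{z}{r+h}\,\n'\otimes r\,d\vp-\frac{h}{r+h}(\n-e_3)\otimes dz .
\]
The norm of this is $\lesssim mh/(r+h)$, and \eqref{eq:test} gives $E(f)\lesssim m^2h^2\int_\e^1(r+h)^{-1}\,dr$.
\end{proof}

\subsection{Disclinations}

\subsubsection{The flat configuration}

Let $f$ be the identity map, and let $Q$ be the rotation by $(1-c)\vp$ about the $z$-axis.
Then $df-Q\calP=(1-c)\,\omega'(\vp)\otimes r\,d\vp$ has norm $|\alpha|/(2\pi)$, so $E(f)\lesssim\alpha^2$.

\subsubsection{The conical configuration}

Since $(1+h)/h\le h^{-2}$, Lemma~\ref{lem:cone} and the next lemma give $\inf E\lesssim|\alpha|h^2\log(1/h)$. This completes the proof of Theorem~\ref{thm:disclination}.

\begin{lemma}
For every $\alpha\in(-\pi,\pi)$ there is a curve $\nu$ as in Lemma~\ref{lem:cone} with $m^2\lesssim|\alpha|$.
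\end{lemma}

\begin{proof}
The spherical curve $\gamma(t)=\cos\theta(t)\,\omega(t)+\sin\theta(t)\,e_3$, $0\le t\le2\pi$, has length
\[
\Lambda=\int_0^{2\pi}\sqrt{\cos^2\theta+\theta'^2}\,dt .
\]
We choose the latitude $\theta$ so that $\Lambda=2\pi c$.
If $\alpha\ge0$, let $\theta$ be the constant $a=\arccos c\le\pi/3$.
If $\alpha<0$, let $\theta=a\sin2t$ with $0\le a\le\sqrt{c^2-1}$. By Minkowski's inequality and $\cos\theta\ge1-\theta^2/2$,
\[
\Lambda^2\ge\brk{\int_0^{2\pi}\cos\theta\,dt}^2+\brk{\int_0^{2\pi}|\theta'|\,dt}^2
\ge4\pi^2\brk{1-\frac{a^2}{4}}^2+64a^2\ge4\pi^2(1+a^2).
\]
Thus $\Lambda\ge2\pi c$ for $a=\sqrt{c^2-1}$, while $\Lambda=2\pi$ for $a=0$. By continuity, some $a$ in this range gives $\Lambda=2\pi c$.

In both cases $a^2\lesssim|\alpha|$ and $|\theta|\le a\le\sqrt5/2<\pi/2$, so $|\gamma'|\ge\cos\theta\gtrsim1$.
The vector $\gamma\times\gamma'/|\gamma'|$ is a fixed smooth function of $(t,\theta,\theta')$ for $|\theta|<\pi/2$, and it equals $e_3$ when $\theta=\theta'=0$.
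As $|\theta|+|\theta'|+|\theta''|\le7a$, both its distance from $e_3$ and its derivative along the curve are $\lesssim a$.
The reparametrization $\nu$ of $\gamma$ with constant speed $c$ therefore has $m\lesssim a$.
\end{proof}

\subsection{Dislocations}

\subsubsection{The conical configuration}

The doubly covered circle $\nu(\vp)=\frac12(\cos2\vp,\sin2\vp,\sqrt3)$ is $\pi$-periodic and has unit speed, and its $m$ is an absolute constant.
Since $(1+h)/(\e+h)\le1/\e$, Lemma~\ref{lem:cone} gives $\inf E\lesssim h^2\log(1/\e)$.

\subsubsection{The single fold}

The map $\Phi$ has no strain, but after a full turn it overlaps itself by a length $\e$. We store this excess length in a fold along the negative $y$-axis.
Inside the fold we allow a strain of order $\e/r$, which the identity map has everywhere.
The gain comes from the opening angle of the fold, which decays like $r^{-1/3}$ for large $r$.
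The following proposition completes the proof of Theorem~\ref{thm:dislocation}.

\begin{proposition}
For a dislocation, $\inf E\lesssim\e^2\log(2+h/\e)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: The configuration.}
Let $k=\max\{\e,h\}$ and $L=k^2/\e\ge\e$. At depth $s=-y>0$, define the opening, the half-width and the slope of the fold by
\[
\lambda=\brk{1+\frac sL}^{-1/3},\qquad \ell=\lambda s,\qquad a=\frac{\e}{k}\,\lambda .
\]
Then $a\le\lambda\le1$ and $\e/\ell=(\e\lambda^2/s)(1+s/L)=\e\lambda^2/s+a^2$. Consequently,
\begin{equation}\label{eq:relations}
0\le\frac{\e}{\ell}-a^2\le\frac\e s,
\qquad
a^3\le a^2\lambda\le\frac\e s,
\qquad
\frac{ha}{\ell}\le\frac\e s .
\end{equation}
Fix $\zeta\in C_c^\infty(-1,1)$, extended by zero, with $\int\zeta'^2=2$. For $y<0$ set
\[
u=-\frac\e2\int_{-1}^{x/\ell}\zeta'(t)^2\,dt,
\qquad
w=a\ell\,\zeta\brk{\frac x\ell},
\qquad
U=u\,e_1+w\,e_3-z\brk{\nabla w+\tfrac12|\nabla w|^2e_3},
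\]
where $\nabla w=(w_x,w_y,0)$. With $\vp\in[0,2\pi)$, define
\[
f=\Phi\quad\text{for }y\ge0,\qquad\qquad f=\Phi+U\quad\text{for }y<0 .
\]
The fold occupies the region $D=\M\cap\{y<0,\ |x|<\ell\}$, which lies in the sector $|x|<-y$.
To the left of $D$ we have $U=0$, and to its right $U=-\e e_1$.
Since $\Phi(r,2\pi,z)-\e e_1=\Phi(r,0,z)$, the map $f$ is smooth on $\M$, and $df=\calP$ outside $D$.

\textbf{Step 2: The strain in the fold.}
In $D$ we have $s\le r\le2s$. Hence $s>\e/2$ and $|\calP-I|\le\e/s$.
Each of the functions $F=\lambda,\ell,a$ satisfies $s|F'|+s^2|F''|\lesssim F$.
So an $x$-derivative of $u$ or $w$ costs a factor $1/\ell$, and a $y$-derivative costs a factor $1/s\le1/\ell$:
\begin{equation}\label{eq:derivatives}
|u_y|\lesssim\frac\e s,\qquad|\nabla w|\lesssim a,\qquad|w_y|\lesssim a\lambda,\qquad|\nabla^2w|\lesssim\frac a\ell .
\end{equation}
The matrix $A=e_3\otimes\nabla w-\nabla w\otimes e_3$ is skew-symmetric, and $A^2=-\nabla w\otimes\nabla w-|\nabla w|^2e_3\otimes e_3$.
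Differentiating $U$ gives
\begin{equation}\label{eq:dU}
dU-A-\tfrac12A^2=\brk{e_1\otimes\nabla u+\tfrac12\nabla w\otimes\nabla w}
-z\brk{\nabla^2w+e_3\otimes(\nabla^2w\,\nabla w)} .
\end{equation}
The $(1,1)$ entry of the first bracket is
\[
u_x+\tfrac12w_x^2=\tfrac12\brk{a^2-\frac\e\ell}\zeta'\brk{\frac x\ell}^2 .
\]
By \eqref{eq:derivatives}, its other entries are $\lesssim\e/s+a^2\lambda$, and the term containing $z$ is $\lesssim ha/\ell$.
By \eqref{eq:relations}, the whole of \eqref{eq:dU} is therefore $\lesssim\e/s$.
The rotation $Q=\exp A$ differs from $I+A+\frac12A^2$ by at most $C|A|^3\lesssim a^3\le\e/s$. It follows that in $D$,
\[
|df-Q\calP|=|(I+dU-Q)+(I-Q)(\calP-I)|\lesssim\frac\e s .
\]

\textbf{Step 3: The energy.}
Take $Q=I$ outside $D$. At depth $s$ the width of $D$ is at most $2\lambda s$, and $\lambda\le\min\{1,(L/s)^{1/3}\}$. By \eqref{eq:test},
\[
E(f)\lesssim\e^2\int_{\e/2}^\infty\lambda\,\frac{ds}{s}\le\e^2\brk{\log\frac{2L}{\e}+3}\lesssim\e^2\log\brk{2+\frac h\e},
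\]
because $L/\e=\max\{1,h^2/\e^2\}$.
\end{proof}

\end{document}
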